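\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\ol#1{\overline{#1}}
\def\pre#1#2{\langle{#1}\,|\,{#2}\rangle}

\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Gp{Gp}
\DeclareMathOperator\red{red}
\DeclareMathOperator\Cay{Cay}

\begin{document}

\title[$F$-Inverse Properties of Special Inverse Monoids]{On the $F$-Inverse and Strong $F$-Inverse Properties \\ of Special Inverse Monoids with Arbitrary Relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinka and Kudryavtseva proved that, for a cyclically reduced word $w$, the inverse monoid $M=\Inv\pre{X}{w=1}$ is strongly $F$-inverse precisely when the minimal invertible pieces of $w$ have length at most two. We characterise the strong $F$-inverse property for all special inverse monoids, with no restriction on the number or the form of the relators. For one arbitrary relator $w$ with cyclic reduction $r$, the condition is that some cyclic conjugate of $r$ equals $1$ in $M$ and has pieces of length at most two. We also characterise the ordinary $F$-inverse property whenever the maximum group image of $M$ has torsion: it holds if and only if some cyclic conjugate of $r$ equals $1$ in $M$, and then the geodesic words represent the maximum elements. In particular, every cyclically reduced proper power defines an $F$-inverse monoid. In the torsion-free case both properties are undecidable, even among $E$-unitary one-relator inverse monoids with a fixed maximum group image.
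\end{abstract}

\maketitle


\section{Introduction} \label{sec:intro}

Two pieces of structure record how an inverse monoid $S$ differs from a group. One is its natural partial order, and the other is the least congruence $\sigma$ for which $S/\sigma$ is a group. The monoid is called \emph{$E$-unitary} if only idempotents are $\sigma$-related to $1$, and \emph{$F$-inverse} if every $\sigma$-class has a maximum element. The second condition implies the first.

Both conditions play a role in the study of \emph{special} inverse monoids, those defined by relations of the form $w=1$. Ivanov, Margolis and Meakin \cite{IMM} proved that $\Inv\pre{X}{w=1}$ is $E$-unitary when $w$ is cyclically reduced, and that it need not be otherwise. Relators that are not reduced can carry much information invisible in the group image, as Gray's construction \cite{Gr} of a one-relator inverse monoid with undecidable word problem shows. Kambites and Szak\'acs \cite{KSz} connected the $F$-inverse property with the distortion of Sch\"utzenberger graphs in the Cayley graph of the group image, and found a cyclically reduced relator for which the property fails.

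Dolinka and Kudryavtseva \cite{DK} recently introduced a stronger condition. An $X$-generated $E$-unitary inverse monoid $S$ is \emph{strongly $F$-inverse} if the labels of any two coterminal simple paths in the Cayley graph of $S/\sigma$ are equal in $S$. Their main result \cite[Theorem 4.7]{DK} says that, for cyclically reduced $w$, the monoid $\Inv\pre{X}{w=1}$ has this property if and only if no minimal invertible piece of $w$ has more than two letters. They asked which cyclically reduced words define $F$-inverse monoids \cite[Problem 5.5]{DK}, and for a characterisation of each of the two properties for an arbitrary relator \cite[Problem 5.7]{DK}.

Here we remove both restrictions from their theorem. After the preliminary Section \ref{sec:prelim}, we characterise in Section \ref{sec:special} all special inverse monoids that are strongly $F$-inverse (Theorem \ref{thm:special}). The proof uses the normal form theorem for groupoids in place of van Kampen diagrams. We then turn to $M=\Inv\pre{X}{w=1}$, where $w$ is any word. Writing $r$ for the cyclic reduction of $w$, we prove the following in Sections \ref{sec:one} and \ref{sec:F}.
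\begin{itemize}
\item $M$ is strongly $F$-inverse if and only if some cyclic conjugate of $r$ equals $1$ in $M$ and has pieces of length at most two (Theorem \ref{thm:one}).
\item If $r$ is a proper power, that is, if $M/\sigma$ has torsion, then $M$ is $F$-inverse if and only if some cyclic conjugate of $r$ equals $1$ in $M$ (Theorem \ref{thm:torsion}).
\end{itemize}
The first statement solves \cite[Problem 5.7]{DK} for the strong property. The second solves both problems for the ordinary property in the presence of torsion; of the proper powers, the words $(a_1\cdots a_k)^n$ were treated in \cite[Proposition 5.3]{DK}. It rests on a convexity property of Cayley graphs of one-relator groups with torsion. Torsion is essential: for every torsion-free one-relator group $H$ that is not free, some cyclically reduced relator defines a monoid with group image $H*\Z$ that is not $F$-inverse (Proposition \ref{pro:sharp}).

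We do not obtain a characterisation of the ordinary $F$-inverse property in the torsion-free case. We show in Section \ref{sec:undec} that, for arbitrary relators, there is no decidable one, even if $M$ is known to be $E$-unitary. The last section contains examples and the problems that remain.


\section{Preliminaries} \label{sec:prelim}

This section fixes the notation and states the results that we use. General references are \cite{Law} for inverse semigroups and \cite{LSch} for combinatorial group theory.

\subsection{Inverse monoids, units and actions} \label{subsec:basic}

For an alphabet $X$ put $\ol{X}=X\cup X^{-1}$. A \emph{letter} is an element of $\ol{X}$, a \emph{word} is an element of $\ol{X}^*$, and $\red(u)$ is the free reduction of the word $u$. Let $S$ be an $X$-generated inverse monoid with maximum group image $G=S/\sigma$. We let words stand for their values, saying in which of $S$ and $G$ a relation holds. The value of $u$ in $G$ is also written $[u]$.

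An element $a\in S$ is \emph{right invertible} if $aa^{-1}=1$, equivalently if $ab=1$ for some $b$. \emph{Left invertible} elements are defined dually, and \emph{invertible} means both. The following elementary facts are used without comment. If $e$ is idempotent then $aeb\leq ab$; in particular, $u\leq\red(u)$ in $S$. The only element above $1$ is $1$, and so $ae=1$ with $e$ idempotent forces $a=e=1$. The right invertible elements form an upward closed submonoid whose only idempotent is $1$, and prefixes of right invertible words are right invertible. An invertible word has a unique finest factorisation into non-empty invertible words, and we call its factors the \emph{pieces} of the word.

An \emph{action} of $S$ on a set $\Omega$ is a monoid morphism from $S$ to the monoid of partial injections of $\Omega$, composed from left to right. If $a\leq b$ then $b$ is defined wherever $a$ is. To give an action of $\Inv\pre{X}{w_i=1\;(i\in I)}$ is to assign a partial injection to each $x\in X$ so that every $w_i$ induces the identity map on the whole of $\Omega$.

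By the Wagner--Preston theorem, $S$ acts faithfully on itself. This action restricts to the set $R$ of right invertible elements, where a letter $x$ sends $a$ to $ax$ if $ax\in R$, and is undefined at $a$ otherwise. Thus $x$ is defined at $1\in R$ exactly when it is right invertible.

\subsection{Cayley graphs, simple and cyclic words} \label{subsec:cayley}

The Cayley graph $\Cay(G,X)$ has an edge labelled $x$ from $g$ to $g[x]$ for all $g\in G$ and $x\in\ol{X}$. Its inverse is the edge labelled $x^{-1}$ from $g[x]$ to $g$, and subgraphs are closed under inverting edges. We write $\Gamma_u$ for the subgraph spanned by the path labelled $u$ from $1$.

If $S$ is $E$-unitary, then it is a canonical quotient of the Margolis--Meakin expansion of $G$ \cite[Theorem 2.2]{MM}. In that expansion $uu^{-1}$ is represented by $\Gamma_u$, and idempotents multiply by taking unions. Hence for $E$-unitary $S$ we have
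\begin{equation}\label{eq:MM}
\Gamma_u\subseteq\Gamma_{v_1}\cup\dots\cup\Gamma_{v_k}\quad\Longrightarrow\quad uu^{-1}\geq v_1v_1^{-1}\cdots v_kv_k^{-1}\ \text{ in } S.
\end{equation}

A word is \emph{simple} if it labels a simple path, that is, if none of its non-empty factors equals $1$ in $G$. Following \cite{DK}, a non-empty cyclically reduced word is \emph{cyclic} if it labels a simple cycle, that is, if it equals $1$ in $G$ and its proper factors are simple. Cyclic conjugates of cyclic words are cyclic. The cyclic words form a set of defining relators for $G$, since a shortest relation not following from them would itself be cyclic.

In an $E$-unitary monoid every word lies below a simple word, obtained by successively deleting factors that are trivial in $G$. Therefore the maximum of a $\sigma$-class, if it exists, is represented by a simple word. For the same reason, $S$ is strongly $F$-inverse if and only if
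\begin{equation}\label{eq:strong}
u\leq v \text{ in } S\quad\text{whenever $v$ is simple and } [u]=[v].
\end{equation}
Note that the case of \eqref{eq:strong} in which $v$ is empty says that $S$ is $E$-unitary.

\subsection{Groupoids} \label{subsec:groupoids}

Let $K$ be a graph whose edges are the letters of $\ol{X}$, each occurring once, with $x^{-1}$ the inverse of $x$. A non-empty word that is a path in $K$ is called a \emph{$K$-path}. Every word factorises uniquely into maximal $K$-paths, which we call its \emph{syllables}.

Suppose that $G=\Gp\pre{X}{r_i=1\;(i\in I)}$, where each $r_i$ is a closed $K$-path. Let $\G$ be the groupoid generated by $K$ subject to the relations making each $r_i$ an identity arrow. The morphisms from $\G$ to a group correspond to the assignments on $X$ that kill every $r_i$, so $G$ is the universal group of $\G$. The normal form theorem \cite[Chapter 10]{Hig} says that each element of the universal group is uniquely a product $\gamma_1\cdots\gamma_k$, $k\geq0$, of non-identity arrows in which no two consecutive arrows are composable. We use it in the following form.

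\begin{lem}\label{lem:nf}
Let $u,v$ be words with $[u]=[v]$, and suppose that no syllable of either word is an identity arrow of $\G$. Then $u$ and $v$ have the same number of syllables, and corresponding syllables are equal in $\G$.
\end{lem}

The assumption on syllables is automatic for a simple word.

\subsection{One-relator presentations} \label{subsec:onerel}

Let $r$ be a non-empty cyclically reduced word and $G=\Gp\pre{X}{r=1}$. We need four known results.
\begin{itemize}
\item[(R1)] The word $r$ is cyclic (Weinbaum \cite[Theorem 2]{Wein}).
\item[(R2)] If $r$ is not a proper power, then $G$ has a total order invariant under left multiplication. Indeed, $G$ is locally indicable \cite{Br,How}, and such groups are left orderable \cite{BH}.
\item[(R3)] If $t\in X$ and $r$ has at least two occurrences of letters from $\{t,t^{-1}\}$, then $[t]$ is not in the subgroup generated by $X\setminus\{t\}$.
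\item[(R4)] The monoid $\Inv\pre{X}{r=1}$ is $E$-unitary \cite[Theorem 4.1]{IMM}.
\end{itemize}
Here (R3) follows from two theorems of Magnus \cite[Section II.5]{LSch}. If $[t]=[v]$ with $v$ not involving $t$, then $X\setminus\{t\}$ generates $G$, and does so freely by the Freiheitssatz. So $r$ and $tv^{-1}$ have the same normal closure in the free group. This makes $r$ conjugate to $(tv^{-1})^{\pm1}$, contrary to the assumption.


\section{Special inverse monoids with the strong $F$-inverse property} \label{sec:special}

We begin with an arbitrary $X$-generated inverse monoid $S$ with maximum group image $G$. Recall that $S$ is the set of arrows of a groupoid whose objects are the idempotents: $a$ is an arrow from $aa^{-1}$ to $a^{-1}a$, and composable arrows are multiplied as in $S$. The identity arrows are the idempotents, and the loops at $1$ are the invertible elements.

Let $K_S$ be the graph whose vertices are the idempotents of $S$, with an edge $x$ from $xx^{-1}$ to $x^{-1}x$ for each letter $x$. The $K_S$-paths are the words called \emph{linked} in \cite{DK}. The next result extends \cite[Theorem 4.1 and Proposition 4.3]{DK}, which concern groups presented by cyclic relators.

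\begin{pro}\label{pro:general}
The following are equivalent.
\begin{enumerate}
\item $S$ is strongly $F$-inverse.
\item Every cyclic word is a closed $K_S$-path and is idempotent in $S$.
\item $G$ has a presentation on $X$ whose relators are closed $K_S$-paths and are idempotent in $S$.
\end{enumerate}
\end{pro}

\begin{proof}
(1)$\Rightarrow$(2) A cyclic word $c$ is idempotent because $S$ is $E$-unitary. If $c$ is a letter, this already makes it a loop of $K_S$. Otherwise let $xyv$ be any cyclic conjugate of $c$, where $x,y$ are letters. The words $x$ and $v^{-1}y^{-1}$ are simple and equal in $G$, so they are equal in $S$. Likewise $y=x^{-1}v^{-1}$ in $S$. Hence
$$
x^{-1}x=yvv^{-1}y^{-1}\leq yy^{-1}=x^{-1}v^{-1}vx\leq x^{-1}x,
$$
and the edge $y$ of $K_S$ starts where the edge $x$ ends.

(2)$\Rightarrow$(3) Take all cyclic words as relators.

(3)$\Rightarrow$(1) Form the groupoid $\G$ of Subsection \ref{subsec:groupoids} from $K_S$ and the given relators. Evaluation of paths sends these relators to identity arrows of the groupoid of $S$, so it induces a functor from $\G$ to that groupoid. Thus $K_S$-paths that are equal in $\G$ are equal in $S$, and those that are identity arrows of $\G$ are idempotent in $S$.

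Let $v$ be simple and $[u]=[v]$. If some syllable of $u$ is an identity arrow of $\G$, delete it, and repeat with the resulting shorter word for as long as possible. We arrive at a word $u'$ with no such syllable, with $[u']=[v]$, and with $u\leq u'$ in $S$. Lemma \ref{lem:nf} gives $u'=v$ in $S$, which proves \eqref{eq:strong}.
\end{proof}

The assumption that a monoid is special enters only through the following lemma.

\begin{lem}\label{lem:edge}
Let $M=\Inv\pre{X}{w_i=1\;(i\in I)}$, and let $x,y$ be distinct letters with $xx^{-1}=yy^{-1}$ in $M$. Then $x$ is right invertible or left invertible.
\end{lem}

\begin{proof}
Suppose that it is neither. Let $M$ act on the disjoint union of two copies $R,R'$ of its set of right invertible elements. Then $x$ is undefined at $1\in R$, and $x^{-1}$ is undefined at $1'\in R'$. We may therefore extend the partial injection $x$ by $1\mapsto1'$, and $x^{-1}$ by $1'\mapsto 1$. Each $w_i$ already induced the identity map on $R\cup R'$, and it still does. So we have a new action of $M$.

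In the new action $x$ is defined at $1$, and hence so is $y$. The only letter that has newly become defined at $1$ is $x$, so $y$ was defined at $1$ from the start. This gives $xx^{-1}=yy^{-1}=1$, a contradiction.
\end{proof}

Let us say that a word is \emph{finely split} in $M$ if it equals $1$ in $M$ and each of its pieces has length at most two. We can now give the characterisation.

\begin{thm}\label{thm:special}
Let $M=\Inv\pre{X}{w_i=1\;(i\in I)}$, where the $w_i$ are arbitrary words, and let $G$ be its maximum group image. The following are equivalent.
\begin{enumerate}
\item $M$ is strongly $F$-inverse.
\item Every cyclic word has a cyclic conjugate that is finely split in $M$.
\item $G$ has a presentation on $X$ whose relators are finely split in $M$.
\end{enumerate}
When these hold, every cyclic word equal to $1$ in $M$ is itself finely split.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) Let $c$ be cyclic. By Proposition \ref{pro:general} it is a closed $K_M$-path. Consider a letter $x$ of $c$, and let $y^{-1}$ be the letter that precedes it cyclically. Then $xx^{-1}=yy^{-1}$ in $M$, and $x\neq y$ because $c$ is cyclically reduced. By Lemma \ref{lem:edge}, every edge of the path $c$ has an endpoint at the vertex $1$ of $K_M$.

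Choose a cyclic conjugate $c'$ of $c$ that starts at this vertex, and cut it at each visit to $1$. The resulting factors have length at most two. They are closed paths at $1$, so they are invertible in $M$. Thus $c'$ is invertible, and it is also idempotent since it is cyclic. Hence $c'=1$ in $M$, and $c'$ is finely split. If $c=1$ in $M$, then the first letter of $c$ is right invertible and we can take $c'=c$. This proves the last assertion as well.

(2)$\Rightarrow$(3) The cyclic words define $G$, and each may be replaced by a cyclic conjugate.

(3)$\Rightarrow$(1) By Proposition \ref{pro:general}, it is enough to show that an invertible word of length one or two is a closed $K_M$-path at $1$. This is clear for a letter. If $xy$ is invertible, then $xx^{-1}=y^{-1}y=1$. Moreover,
$$
x^{-1}x=x^{-1}(xyy^{-1}x^{-1})x=x^{-1}x\,yy^{-1}=y(y^{-1}x^{-1}xy)y^{-1}=yy^{-1},
$$
as required.
\end{proof}

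In particular, the criterion of \cite{DK} holds verbatim for any number of cyclic relators.

\begin{cor}\label{cor:cyclic}
Let $M=\Inv\pre{X}{w_i=1\;(i\in I)}$. If all pieces of all the $w_i$ have length at most two, then $M$ is strongly $F$-inverse. The converse holds if every $w_i$ is cyclic.
\end{cor}


\section{One-relator special inverse monoids with an arbitrary relator} \label{sec:one}

Let $w$ be any word, and write $\red(w)$ graphically as $uru^{-1}$ with $r$ cyclically reduced. We call $r$ the \emph{cyclic reduction} of $w$. The maximum group image of $M=\Inv\pre{X}{w=1}$ is $G=\Gp\pre{X}{r=1}$.

\begin{thm}\label{thm:one}
Let $w$ be an arbitrary word with cyclic reduction $r$. Then $M=\Inv\pre{X}{w=1}$ is strongly $F$-inverse if and only if some cyclic conjugate of $r$ equals $1$ in $M$ and has all its pieces of length at most two.
\end{thm}

\begin{proof}
Any cyclic conjugate of $r$ is a defining relator for $G$, so the condition implies Theorem \ref{thm:special}(3). Conversely, let $M$ be strongly $F$-inverse. If $r$ is empty, the condition holds trivially. Otherwise $r$ is cyclic by (R1), and Theorem \ref{thm:special}(2) applies.
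\end{proof}

When $w=r$, the last assertion of Theorem \ref{thm:special} shows that no conjugation is needed, and we recover \cite[Theorem 4.7]{DK}.

The first half of the condition in Theorem \ref{thm:one} turns out to be equivalent to $M$ being $E$-unitary. We deduce this from a lemma about the relator cycles in $\Cay(G,X)$, which is also the main tool of the next section.

Assume that $r$ is non-empty, and write $r=s^n$, where $n\geq1$ and $s$ is not a proper power. Put $l=|s|$. We use $s$ also for its value in $G$, and let $C$ be the finite cyclic subgroup that it generates. For $j\in\Z/nl\Z$, let $\rho_j\in G$ be the value of the prefix of $r$ of length $j$, so that $\rho_{j+l}=s\rho_j$. Let $P$ be the submonoid of $G$ generated by all $\rho_j$; it contains $C$. Finally, let $D_g$ be the cycle labelled $r$ based at $g\in G$. Its vertices $g\rho_j$ are distinct by (R1).

\begin{lem}\label{lem:exposed}
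Let $Y$ be a finite non-empty subset of $G$ whose elements lie in distinct left cosets of $C$. Then there are $g\in Y$ and an index $j$ such that $\rho_j^{-1}\in P$, and none of the vertices $gs^i\rho_j$, $0\leq i<n$, lies on a cycle $D_h$ with $h\in Y\setminus\{g\}$.
\end{lem}

\begin{proof}
Let $\pi$ be the canonical morphism from $G$ onto $\Gp\pre{X}{s=1}$, and give the latter group a left invariant order, by (R2). By (R1) applied to $s$, we have $\pi(\rho_j)=\pi(\rho_k)$ only if $j\equiv k\pmod l$.

Among the sets $hP$, $h\in Y$, take one that is maximal under inclusion, and let $Y_0$ consist of all $h\in Y$ that give this set. Choose $g\in Y_0$ with $\pi(g)$ greatest. Among the indices $j$ with $\rho_j^{-1}\in P$, which include $0$, choose one with $\pi(\rho_j)^{-1}$ least.

Suppose that $gs^i\rho_j=h\rho_k$ with $h\in Y$. Since $s^i\rho_j$ is a unit of $P$, we have $gP=h\rho_kP\subseteq hP$. By maximality these sets are equal. Thus $h\in Y_0$ and $\rho_kP=P$, so $\rho_k^{-1}\in P$. The choices of $g$ and $j$ now give
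$$
\pi(g)\geq\pi(h)=\pi(g\rho_j)\,\pi(\rho_k)^{-1}\geq\pi(g\rho_j)\,\pi(\rho_j)^{-1}=\pi(g).
$$
Hence $\pi(\rho_k)=\pi(\rho_j)$, and so $\rho_k\in C\rho_j$. It follows that $hC=gC$, that is, $h=g$.
\end{proof}

The use of invertible prefixes to single out a relator cycle is in the spirit of the proof of (R4) in \cite{IMM}. The second step is the familiar extremal argument in a left ordered group.

A \emph{chain} is a finite integer combination of edges of $\Cay(G,X)$, with $e^{-1}$ identified with $-e$. Each path gives a chain, the sum of its edges. Let $\chi(v)$ be the chain of the path labelled $v$ from $1$. It depends only on $\red(v)$, and $\chi(vv')=\chi(v)+[v]\chi(v')$. Consequently, the chain of any closed path is an integer combination of the chains $g\chi(r)$ of the cycles $D_g$.

The chain $g\chi(r)$ depends only on the coset $gC$. Every edge of $D_g$ has coefficient $1$ in it, as $r$ is cyclic. Lemma \ref{lem:exposed} therefore shows that the chains $g\chi(r)$ belonging to distinct cosets are linearly independent, which is a form of Lyndon's identity theorem \cite{Lyn}.

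\begin{pro}\label{pro:unitary}
Let $w$ be an arbitrary word with cyclic reduction $r$. Then $M=\Inv\pre{X}{w=1}$ is $E$-unitary if and only if some cyclic conjugate of $r$ equals $1$ in $M$.
\end{pro}

\begin{proof}
If $r$ is empty, both conditions hold by Theorem \ref{thm:one}. Assume that it is not.

($\Leftarrow$) Let $r'$ be a cyclic conjugate of $r$ equal to $1$ in $M$. Then $M$ is a canonical quotient of $\Inv\pre{X}{r'=1}$. By (R4), every word that is trivial in $G$ is idempotent in the latter monoid, and hence in $M$.

($\Rightarrow$) Let $Q$ be the image in $G$ of the submonoid of right invertible elements of $M$, and put $Z=\bigcup_j\rho_jQ$. Then $ZQ\subseteq Z$. Since $r=r^2$ in $M$, there is a sequence of words from $r$ to $r^2$ in which each step inserts or deletes a factor $w$, or applies one of the relations
$$
vv^{-1}v=v,\qquad vv^{-1}v'v'^{-1}=v'v'^{-1}vv^{-1}
$$
defining the free inverse monoid.

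Follow the paths from $1$ labelled by these words. The displayed relations change neither the set of vertices visited nor the chain. A deletion adds no vertices, and inserting $w$ at a vertex $g$ adds only vertices from $gQ$. So all the paths stay in $Z$. An insertion or deletion at $g$ changes the chain by $\pm g\chi(w)=\pm g[u]\chi(r)$. Therefore $\chi(r)=\chi(r^2)-\chi(r)$ is an integer combination of chains $g[u]\chi(r)$ with $g\in Z$.

By linear independence, $\rho_jq[u]=s^k$ for some $j,k$ and some $q\in Q$. This can be rewritten as $q[u]\rho_{j-kl}=1$. In other words, there are a factorisation $r=r_1r_2$ and a right invertible word $v$ such that $vur_1=1$ in $G$.

Now $uru^{-1}=\red(w)=1$ in $M$, so $ur_1$ is right invertible. The word $vur_1$ is then right invertible and, as $M$ is $E$-unitary, idempotent. So it equals $1$ in $M$, and $ur_1$ is invertible, with inverse $r_2u^{-1}$. Thus $1=r_2u^{-1}ur_1\leq r_2r_1$, giving $r_2r_1=1$ in $M$.
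\end{proof}


\section{The $F$-inverse property and torsion} \label{sec:F}

We keep the notation introduced before Lemma \ref{lem:exposed}. When $n\geq2$, that lemma supplies several vertices on one cycle, permuted by a rotation. This has the following geometric consequence.

\begin{pro}\label{pro:convex}
Let $G=\Gp\pre{X}{r=1}$, where $r$ is a non-empty cyclically reduced proper power. Let $\Delta$ be a connected subgraph of $\Cay(G,X)$ that contains $D_g$ for each of its vertices $g$. Then every geodesic path of $\Cay(G,X)$ with both endpoints in $\Delta$ lies in $\Delta$.
\end{pro}

\begin{proof}
Let $\gamma$ be such a geodesic, and let $\delta$ be a coterminal path in $\Delta$. As chains,
$$
\gamma-\delta=\sum_{h\in Y'}c_h\,h\chi(r),
$$
where the $c_h$ are non-zero integers and the elements of the finite set $Y'$ lie in distinct left cosets of $C$. Let $Y$ consist of those $h\in Y'$ that are not vertices of $\Delta$. The other cycles $D_h$ lie in $\Delta$. Hence an edge outside $\Delta$ has the same coefficient in $\gamma$ as in $\sum_{h\in Y}c_h\,h\chi(r)$. Every edge traversed by $\gamma$ has coefficient $1$ in $\gamma$, so it suffices to prove that $Y$ is empty.

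Suppose it is not, and take $g\in Y$ and $j$ as in Lemma \ref{lem:exposed}. For $i\in\Z/n\Z$, let $e_i$ be the edge of $D_g$ from
$$
z_i=gs^i\rho_j\quad\text{to}\quad z_i'=gs^i\rho_{j+1}.
$$
The vertex set of $\Delta$ is closed under right multiplication by $P$. Since $g\in z_iP$ and $g$ is not in $\Delta$, neither is $z_i$. So $e_i$ lies outside $\Delta$, and by the lemma neither $e_i$ nor its inverse lies on $D_h$ for any $h\in Y\setminus\{g\}$. Thus all the $e_i$ have the same non-zero coefficient $c_g$ in $\gamma$. After reversing $\gamma$ if necessary, it traverses each of these $n$ distinct edges in the forward direction.

Write $d$ for the distance in $\Cay(G,X)$, and put
$$
\varepsilon_i=d(z_i,z_{i+1}')-d(z_i',z_{i+1}).
$$
Here $e_i\neq e_{i+1}$ because $n\geq2$. As $\gamma$ is geodesic, $\varepsilon_i=2$ if $e_i$ comes before $e_{i+1}$ on $\gamma$, and $\varepsilon_i=-2$ otherwise. Both values occur, as we see by taking $e_i$ to be the first and then the last of these edges on $\gamma$. However, left multiplication by $gsg^{-1}$ is an isometry taking each $e_i$ to $e_{i+1}$, so $\varepsilon_i$ does not depend on $i$. This is a contradiction.
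\end{proof}

\begin{thm}\label{thm:torsion}
Let $w$ be a word whose cyclic reduction $r$ is a non-empty proper power, and let $M=\Inv\pre{X}{w=1}$. The following are equivalent.
\begin{enumerate}
\item $M$ is $F$-inverse.
\item $M$ is $E$-unitary.
\item Some cyclic conjugate of $r$ equals $1$ in $M$.
\end{enumerate}
When these hold, every word labelling a geodesic of $\Cay(M/\sigma,X)$ represents the maximum of its $\sigma$-class.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds for all inverse monoids, and (2)$\Leftrightarrow$(3) is Proposition \ref{pro:unitary}. Assume (2) and (3), and let $r'$ be a cyclic conjugate of $r$ equal to $1$ in $M$. Let $v$ be any word, and $m$ a geodesic word with $[m]=[v]$. It remains to show that $v\leq m$ in $M$.

Let $W$ be the set of words $p$ such that $pp^{-1}\geq vv^{-1}$ in $M$, and let $\Delta=\bigcup_{p\in W}\Gamma_p$. This graph is connected and contains $1$ and $[v]$. The set $W$ is closed under taking prefixes and under appending $r'$, so $\Delta$ contains the cycle labelled $r'$ at each of its vertices.

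Proposition \ref{pro:convex}, applied to the relator $r'$, gives $\Gamma_m\subseteq\Delta$. As $\Gamma_m$ is finite, \eqref{eq:MM} yields $mm^{-1}\geq vv^{-1}$. Finally, $m^{-1}v$ is idempotent because $M$ is $E$-unitary, and so $v=m(m^{-1}v)\leq m$.
\end{proof}

\begin{cor}\label{cor:power}
For every cyclically reduced word $v$ and every $n\geq2$, the monoid $\Inv\pre{X}{v^n=1}$ is $F$-inverse.
\end{cor}

The situation without torsion is quite different. Note that a one-relator group is free if no generator occurs twice in its relator, so the next result applies to every torsion-free one-relator group that is not free.

\begin{pro}\label{pro:sharp}
Let $H=\Gp\pre{B}{r=1}$, where $r$ is cyclically reduced and not a proper power. Suppose that $r$ has at least two occurrences of letters from $\{t,t^{-1}\}$, where $t\in B$. Let $X=(B\setminus\{t\})\cup\{b,c\}$ with $b,c$ new, and let $\theta$ be the substitution $t\mapsto bc$. Then there is a cyclic conjugate $w$ of $\theta(r)^{\pm1}$ such that $\Inv\pre{X}{w=1}$ is not $F$-inverse. The word $w$ is cyclically reduced, and the maximum group image is $H*\Z$.
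\end{pro}

\begin{proof}
Give $H$ a left invariant order, by (R2). Call $h\in H$ a \emph{mark} of a path in $\Cay(H,B)$ if the path traverses, in either direction, the edge labelled $t$ from $h$. A cycle labelled $r$ is simple by (R1). We base it at its least mark, read it in the direction that starts with $t$, and translate the base point to $1$. So, after replacing $r$ by a cyclic conjugate of $r^{\pm1}$, we have $r=tr_1$, where all marks of the path labelled $r_1$ from $t$ to $1$ are greater than $1$.

Put $w=c\,\theta(r_1)\,b$ and $M=\Inv\pre{X}{w=1}$. Clearly $w$ is cyclically reduced, and the maximum group image is $G=H*\langle b\rangle$, with $t=bc$. Suppose that the $\sigma$-class of $bc$ has a maximum. By (R4) it is represented by a simple word $m$.

Let $K$ be the graph with two vertices $\alpha,\beta$, in which $b$ goes from $\alpha$ to $\beta$, $c$ goes from $\beta$ to $\alpha$, and the other generators are loops at $\alpha$. Then $w$ is a closed $K$-path, and $bc$ is a single syllable, non-trivial in $G$ by (R3). By Lemma \ref{lem:nf}, $m$ is a $K$-path from $\alpha$ to $\alpha$. Being reduced, it has the form $\theta(v)$, where $v=t$ in $H$.

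By (R3), the path labelled $v$ from $1$ has a mark. Let $h_0$ be the least one. Replace each traversal of the corresponding edge by the detour along the rest of the cycle labelled $r$ at $h_0$. The new path has a label $v'$ with $v'=t$ in $H$, and all its marks are greater than $h_0$.

Let $\psi:G\to\Z$ be the morphism with $\psi(H)=0$ and $\psi(b)=-1$, so that $\psi(c)=1$. Put
$$
\Omega=\{g\in G:\ \psi(g)\geq0\}\ \cup\ \{hb:\ h\in H,\ h>h_0\}.
$$
We claim that a path labelled $w$ starting in $\Omega$ stays in $\Omega$. For a starting point in the first set this holds because $\psi$ is non-negative on the prefixes of $w$. The path from $hb$ visits only elements of $H$ and elements $hkb$ with $k\in H$, $k\geq1$, and $hk\geq h$. This proves the claim.

Hence the restrictions to $\Omega$ of the right translations by the generators define an action of $M$. In it $\theta(v')$ is defined at $1$. But $m$ is not, since its path visits $h_0b\notin\Omega$. So $\theta(v')\not\leq m$, contrary to the choice of $m$.
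\end{proof}


\section{Undecidability in the torsion-free case} \label{sec:undec}

By Theorem \ref{thm:one}, the words over a finite alphabet that define strongly $F$-inverse monoids form a recursively enumerable set. We now show that this set need not be recursive, and treat the $F$-inverse property at the same time.

Building on \cite{LSt}, Gray \cite[Section 2]{Gr} proved that the group
$$
H=\Gp\pre{a,t}{atat^{-1}a^{-1}ta^{-1}t^{-1}=1}
$$
has a finitely generated submonoid $T$ with undecidable membership problem. Proposition \ref{pro:sharp} gives a cyclically reduced word $w_0$ over $A=\{a,b,c\}$ such that $M_0=\Inv\pre{A}{w_0=1}$ is not $F$-inverse and has maximum group image $G_0=H*\Z$. Fix words $u_1,\dots,u_k\in\ol{A}^*$ representing generators of $T$. It is undecidable whether a given $v\in\ol{A}^*$ satisfies $[v]\in T$.

Let $X=A\cup\{p,q,y,z\}$. For $v\in\ol{A}^*$, let $E_v$ consist of the words
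\begin{gather}
pu_ip^{-1},\quad qu_iq^{-1}\qquad(1\leq i\leq k),\label{eq:a}\\
yv^{-1}p^{-1},\quad pzv^{-1}q^{-1},\label{eq:b}\\
qz^{-1}y^{-1}x\qquad(x\in\ol{X}).\label{eq:c}
\end{gather}
Define
$$
w_v=w_0\prod_{e\in E_v}ee^{-1},\qquad M_v=\Inv\pre{X}{w_v=1}.
$$
The relation $w_v=1$ says precisely that $w_0=1$ and that every word in $E_v$ is right invertible. This way of merging conditions into one relator, and the encoding of $T$ by the conjugates \eqref{eq:a}, are taken from \cite{Gr}.

\begin{thm}\label{thm:undec}
Each $M_v$ is $E$-unitary, and its maximum group image $G$ does not depend on $v$. If $[v]\in T$ then $M_v$ is a group, and if $[v]\notin T$ then $M_v$ is not $F$-inverse. Consequently, neither the $F$-inverse property nor the strong $F$-inverse property is decidable for $E$-unitary one-relator special inverse monoids.
\end{thm}

\begin{proof}
The cyclic reduction of $w_v$ is $w_0$, which equals $1$ in $M_v$. So $M_v$ is $E$-unitary by Proposition \ref{pro:unitary}, and $G$ is the free product of $G_0$ with the free group on $p,q,y,z$.

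Suppose that $v=u_{i_1}\cdots u_{i_m}$ in $G_0$, and consider the word
$$
f=yv^{-1}p^{-1}\Big(\prod_{j=1}^m pu_{i_j}p^{-1}\Big)\,pzv^{-1}q^{-1}\Big(\prod_{j=1}^m qu_{i_j}q^{-1}\Big)\,qz^{-1}y^{-1}.
$$
It is trivial in $G$, and hence idempotent in $M_v$. For each letter $x$, the word $fx$ is a product of words from $E_v$, so it is right invertible. Since $fx\leq x$, every letter is right invertible. Thus $M_v$ is a group, and in particular strongly $F$-inverse.

Now suppose that $[v]\notin T$. We first show that the canonical morphism $M_0\to M_v$ is injective. Let $M_0$ act faithfully on a countable set $\Omega_0$. Let $\Omega$ be the disjoint union of $\Omega_0$ and three copies $\Omega_1,\Omega_2,\Omega_3$ of $\N\times G_0$, on which $A$ acts by right multiplication. Then $w_0$ induces the identity on $\Omega$.

For $i=1,2$, let $N_i$ and $L_i$ be the copies in $\Omega_i$ of $\N\times\{1\}$ and $\N\times[v]^{-1}T$. Our assumption on $v$ says that $N_i$ and $L_i$ are disjoint. Partition $N_1$ into two infinite sets $N'$ and $N''$. Choose bijections
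$$
p:\Omega\to L_1\cup\Omega_3,\qquad q:\Omega\to L_2\cup\Omega_3.
$$
Let $y$ be the union of two bijections, and $z$ the union of three bijections, as follows:
\begin{align*}
y&:\quad \Omega_3\to N'\cup\Omega_3,\qquad \Omega\setminus\Omega_3\to N'';\\
z&:\quad L_1\to N_2,\qquad N'\to L_2,\qquad \Omega_3\to\Omega_3.
\end{align*}
All these sets are countably infinite, so the bijections exist. The map $z$ is a well-defined partial injection because $N_i$ and $L_i$ are disjoint.

We check that the words in $E_v$ are defined on the whole of $\Omega$. For \eqref{eq:a}, the ranges of $p$ and $q$ are invariant under each $u_i$. For \eqref{eq:b}, the ranges of $y$ and $pz$ are $N_1\cup\Omega_3$ and $N_2\cup\Omega_3$, and $v^{-1}$ maps these into the ranges of $p$ and $q$, respectively. For \eqref{eq:c}, the word $qz^{-1}$ maps $\Omega$ onto $N'\cup\Omega_3$, which $y^{-1}$ maps onto $\Omega_3$, and every letter is defined on $\Omega_3$. We therefore have an action of $M_v$ in which words over $A$ act on $\Omega_0$ as they do in $M_0$. This proves injectivity.

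Assume that $M_v$ is $F$-inverse, and let $g\in G_0$. The maximum of the $\sigma$-class over $g$ is represented by a simple word. By the normal form theorem for free products, a simple word with value in $G_0$ is a word over $A$. An injective morphism of inverse monoids reflects the natural order, so this word also represents the maximum of the $\sigma$-class of $M_0$ over $g$. This makes $M_0$ an $F$-inverse monoid, a contradiction.
\end{proof}


\section{Some examples and open problems} \label{sec:examples}

We close with examples that illustrate the form of the conditions above.

\begin{exa}
The passage to a cyclic conjugate in Theorem \ref{thm:one} is necessary. Let $n\geq1$ and
$$
M=\Inv\pre{a,b,c}{c(ba)^nc^{-1}\,b^{-1}c^{-1}cb=1},
$$
so that $r=(ba)^n$. The relation says that $c(ba)^nc^{-1}=1$ and that $cb$ is left invertible. Thus $cb$ is invertible, and $(ab)^n=1$ follows as at the end of the proof of Proposition \ref{pro:unitary}. Hence $ab$ is invertible and $M$ is strongly $F$-inverse. However, $r\neq1$ in $M$. To see this, let $a$, $b^{-1}$ and $c$ all act on $\N=\{0,1,\dots\}$ by $k\mapsto k+1$. Then $r$ is undefined at $0$.

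By contrast, $\Inv\pre{a,b,c}{c(ba)^nc^{-1}=1}$ is not even $E$-unitary. Let $c$ act as before, and let $a,b$ act as the identity map on $\N\setminus\{0\}$. Then no cyclic conjugate of $r$ is defined at $0$.
\end{exa}

\begin{exa}
In the converse part of Corollary \ref{cor:cyclic}, it is not enough for the relators to be cyclically reduced. The bicyclic monoid $\Inv\pre{a,b}{ab=1,\ a^2b^2=1}$ is strongly $F$-inverse, since the finely split word $ab$ defines its group image. Yet $a^2b^2$ is a single piece.
\end{exa}

\begin{exa}
Let $v=bcb^{-1}ad^{-1}a^{-1}$. The monoid $\Inv\pre{a,b,c,d}{v=1}$ is the example of Kambites and Szak\'acs \cite{KSz}, and is not $F$-inverse; see also \cite[Example 5.4]{DK}. By Corollary \ref{cor:power}, $\Inv\pre{a,b,c,d}{v^n=1}$ is $F$-inverse for all $n\geq2$. It is never strongly $F$-inverse. Indeed, letting $a,b$ act on $\N$ by $k\mapsto k+1$ and $c,d$ by the identity shows that $v$ is a piece of $v^n$.
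\end{exa}

Corollary \ref{cor:power} leaves the following part of \cite[Problem 5.5]{DK}.

\begin{prb}
Describe the cyclically reduced words $w$, other than proper powers, for which $\Inv\pre{X}{w=1}$ is $F$-inverse.
\end{prb}

The words $w_v$ of Section \ref{sec:undec} are not reduced, so Theorem \ref{thm:undec} does not answer the next question. Its second half is a special case of the problem of computing the pieces of a cyclically reduced relator, for which see \cite{GR,NB}.

\begin{prb}
Given a cyclically reduced word $w$, can one decide whether $\Inv\pre{X}{w=1}$ is $F$-inverse, and whether it is strongly $F$-inverse?
\end{prb}


\end{document}
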